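\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\nit}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}
\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title{Roots and centralizers in complex braid groups}
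\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Digne, Marin and Michel, completed by Garnier for the group $G_{31}$, a braided reflection has the same centralizer as its powers. We pass from braided reflections to arbitrary elements. We prove that roots are unique up to conjugacy in the braid group of every complex reflection group with no irreducible factor of type $H_4$, $E_7$, $E_8$, $G_{33}$ or $G_{34}$. This covers $B(G_{31})$, the whole infinite series, and the Artin groups of types $D_n$, $E_6$, $F_4$ and $H_3$.

For the same groups we obtain a Nielsen--Thurston trichotomy, and we show that every pure braid has the same centralizer as its powers. The exceptional groups are studied through actions on $\CAT(-1)$ spaces built from ball quotients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

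Let $W$ be a complex reflection group, with braid group $B(W)$ and pure braid group $P(W)$. Completing results of \cite{dmm}, Garnier proved in \cite[Corollary 3]{springercat} that a braided reflection $\sigma\in B(W)$ has the same centralizer as each of its nontrivial powers. The most difficult case, that of $G_{31}$, rests on the Garside structure of a Springer category. This result can be read as a statement about roots: the only conjugate of $\sigma$ whose $k$-th power is $\sigma^k$ is $\sigma$ itself. In this article we consider the roots of an arbitrary element.

Roots are not unique in general, as the noncentral roots of the full-twist show. One expects instead that they are unique up to conjugacy. For the usual braid groups, this was conjectured by Makanin and proved by Gonz\'alez-Meneses \cite{gm}. It was extended to type $B_n$ by Lee and Lee \cite{ll}, to the groups $G(de,e,n)$ with $d\geqslant 2$ by Corran, Lee and Lee \cite{cll}, and to the groups of rank $2$ by Garnier \cite{circular}. It is also known for elements with a central power \cite{bessis,regular}. To our knowledge, the question was open for the groups $G(e,e,n)$, type $D_n$ included, and for all exceptional groups of rank at least $3$ other than $G_{25},G_{26},G_{32}$, whose braid groups are of type $A$ or $B$. Our main result settles all of these cases except those in the list
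\[\Ee:=\{H_4,~E_7,~E_8,~G_{33},~G_{34}\}.\]

\begin{theointro}\label{main}
Let $W$ be a complex reflection group with no irreducible factor in $\Ee$. If $x,y\in B(W)$ satisfy $x^k=y^k$ for some $k\geqslant 1$, then $x$ and $y$ are conjugate in $B(W)$.
\end{theointro}

Thus the $k$-th roots of $x^k$ are in bijection with the cosets of the centralizer of $x$ in the centralizer of $x^k$. Using the parabolic closures of \cite{gmm,remaining}, we deduce a statement valid in every complex braid group.

\begin{corintro}\label{closure}
Let $W$ be any complex reflection group, and let $x\in B(W)$ have a parabolic closure $B_0$ with no irreducible factor of a type in $\Ee$. For $k\geqslant1$, every $y\in B(W)$ with $y^k=x^k$ is conjugate to $x$ by an element of $B_0$.
\end{corintro}

When $x$ is a braided reflection, $B_0$ is infinite cyclic and we recover \cite[Corollary 3]{springercat}. The conclusion of that result also holds for all pure braids.

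\begin{theointro}\label{pure}
Let $W$ have no irreducible factor of type $G_{33}$ or $G_{34}$. Roots are unique in $P(W)$. In particular, $C_{B(W)}(x^k)=C_{B(W)}(x)$ for all $x\in P(W)$ and $k\geqslant 1$.
\end{theointro}

For real reflection groups and for $G_{25},G_{26},G_{32}$, this follows from the residual torsion-free nilpotence proved by Marin \cite{marin1,marin2}, on which we rely for $H_4,E_7,E_8,G_{25},G_{26},G_{32}$. It appears to be new for $G(e,e,n)$ with $e,n\geqslant 3$, and for $G_{24},G_{27},G_{29}$.

Both theorems come from a description of centralizers, which includes the following analogue of the Nielsen--Thurston classification.

\begin{theointro}\label{nt}
Let $W\notin\Ee$ be irreducible and let $x\in B(W)$. At least one of the following holds:
\begin{enumerate}[(a)]
\item a nontrivial power of $x$ is central;
\item the centralizer of $x$ normalizes a proper nontrivial parabolic subgroup;
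\item $C_{B(W)}(x^k)=C_{B(W)}(x)\simeq\Z^2$ for all $k\geqslant1$.
\end{enumerate}
\end{theointro}

Our induction follows the pattern of \cite{gm}, where a reducible braid is split into an outer and an inner braid. We set it up for hyperplane arrangements in Section \ref{sec:tubes}. The splitting is obtained from surface topology for the infinite series (Section \ref{sec:series}). For exceptional groups (Section \ref{sec:balls}), we use the ball quotients of Couwenberg, Heckman and Looijenga \cite{chl}. We select parameters for which the local arrangements in the ball are products of arrangements of rank at most $2$. Results of Panov and Petrunin \cite{pp} and of Allcock \cite{allcock} then yield a $\CAT(-1)$ space. The idea of completing the universal cover of a hyperplane complement in the ball is due to Allcock, Carlson and Toledo \cite{act} (see also \cite{belegradek}). Periodic outer braids are compared in Section \ref{sec:regular}, by an extension of Springer theory to flats, and the proofs are completed in Section \ref{sec:roots}.

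We do not know whether Theorems \ref{main} and \ref{nt} hold for the five groups in $\Ee$. The obstacle is described in Remark \ref{rem:open}.

\section{Preliminaries on tubes}\label{sec:tubes}

In this section, we fix a Hermitian space $V$, a finite set $\Aa$ of hyperplanes of $V$ with zero intersection, and a finite group $G\subset U(V)$ preserving $\Aa$.

\subsection{Lifts and tubes}
Let $X$ be the complement of $\Aa$, let $\wt X$ be its universal cover, and let $P$ be the deck group. We write $\wh G$ for the group of all lifts to $\wt X$ of elements of $G$, and $w_x\in G$ for the image of $x\in\wh G$. The centralizer of $z\in P$ in $\wh G$ is denoted by $C(z)$. If $\Aa$ is the arrangement of a reflection group $W$, then $\wh W=B(W)$ and $P=P(W)$.

The scalars $e^t$ lift to an action $t\mapsto r_t$ of $\C$ on $\wt X$, which commutes with all lifts of linear maps. The full-twist is $\tau:=r_{2i\pi}$. The quotient $\wt Y:=\wt X/\C$ is the universal cover of $Y:=\PP(X)$.

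A \nit{flat} is a nonzero intersection $L$ of elements of $\Aa$, possibly $V$ itself. The hyperplanes not containing $L$ induce an arrangement $\Aa^L$ in $L$, with complement $X^L$, and we set $Y^L:=\PP(X^L)$. Let $X_L$ be the complement in $L^\perp$ of the hyperplanes containing $L$. For $a\in X^L$, let $\delta(a)$ be the distance from $a$ to the hyperplanes not containing $L$. For a small $\varepsilon>0$, consider
\[U_L:=\{a+b~|~a\in X^L,~b\in X_L,~|b|<\varepsilon\delta(a)\}\subset X.\]
Rescaling $b$ identifies $U_L$ with $X^L\times X_L$, equivariantly under the setwise stabilizer $N_G(L)$.

\begin{definition}
A \nit{tube} about $L$ is a connected component of the preimage of $U_L$ in $\wt X$. The only tube about $V$ is $\wt X$.
\end{definition}

The orthogonal projection $X\to X_L$ shows that the kernel of $\pi_1(X^L)\times\pi_1(X_L)\to P$ lies in the first factor. Hence a tube splits as
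\[T=X_T\times\wt{X_L},\]
where $X_T$ is a regular covering of $X^L$. The action of $\C$ on $X_T$ is free, as one sees from winding numbers about a hyperplane not containing $L$. The quotient $Y_T:=X_T/\C$ is a covering of $Y^L$.

An element $x\in\wh G$ which preserves $L$ and $T$ is a pair $(x_o,x_i)$, whose \nit{outer part} $x_o$ acts on $X_T$ and whose \nit{inner part} $x_i$ acts on $\wt{X_L}$. Conversely, for $g\in N_G(L)$, any pair of lifts of $g|_L$ and $g|_{L^\perp}$ defines an element of $\wh G$. For a reflection group $W$, let $W_L$ be the pointwise stabilizer of $L$. The pairs $(1,b)$ with $b\in B(W_L)$ form a parabolic subgroup of $B(W)$, which is normalized by the stabilizer of $T$.

\subsection{Adapted tubes}

\begin{definition}
A tube $T$ is \nit{adapted} to $z\in P$ if $C(z)$ preserves $T$ (and its flat), and if the following conditions hold:
\begin{enumerate}[(T1)]
\item either $z$ acts trivially on $Y_T$, or $C(z)$ acts on $Y_T$ through a virtually cyclic group;
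\item every element of $C(z)$ which has finite order on $Y_T$ fixes a point of $Y_T$.
\end{enumerate}
The pair $(\Aa,G)$ is \nit{tame} if every $z\in P$ has an adapted tube.
\end{definition}

Tameness passes to subgroups of $G$. Since $z$ acts on $Y_T$ as a deck transformation, (T2) shows that this action is trivial or of infinite order.

\begin{lem}\label{lem:basic}
Let $z\in P$.
\begin{enumerate}[(a)]
\item A tube adapted to a nontrivial power of $z$ is adapted to $z$.
\item If $C(z)$ preserves a simply connected tube about $L$, and if $(\Aa^L,N_G(L))$ is tame, then $z$ has an adapted tube.
\item If $\dim V\leqslant 2$, then $\wt X$ is adapted to $z$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) This follows from $C(z)\subset C(z^j)$ and the preceding observation.

(b) Let $T$ be the given tube. In the universal cover $X_T$ of $X^L$, choose a tube $T'$ adapted to $z_o$, about a flat $L'\subset L$. Consider the points $a+b_1+b_2\in X$ with $a\in X^{L'}$, $b_1\in L\cap L'^\perp$, $b_2\in L^\perp$ and $|b_2|\ll|b_1|\ll\delta(a)$. They form a connected subset of $U_{L'}$. The tubes $T$ and $T'$ single out a $C(z)$-invariant component of its preimage, which lies in a unique tube $T''$ about $L'$. The map $\pi_1(X^{L'})\to P$ factors through the injection $\pi_1(X^L)\to P$, so $X_{T''}=X_{T'}$. Thus $T''$ is adapted to $z$.

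(c) Either $Y$ is a point, or it is a sphere with at least two punctures. With two punctures, $\wh G$ acts on $\wt Y=\C$ through a virtually cyclic group of isometries. With more punctures, it acts through a Fuchsian group, in which nontrivial elements have cyclic centralizers. In both cases, elements of finite order have fixed points.
\end{proof}

\begin{lem}\label{lem:outer}
Let $x,y\in\wh G$ be such that $x^k=y^k=z\in P$, and let $T$ be adapted to $z$. Every element of $C(z)$ of finite order on $X_T$ fixes a point of $X_T$. Moreover:
\begin{enumerate}[(a)]
\item If $z$ acts trivially on $Y_T$, then $z_o=r_{kt}$ for some $t\in\C$, and each of $r_{-t}x_o$ and $r_{-t}y_o$ fixes a point of $X_T$.
\item Otherwise, $\langle z_o,\tau_o\rangle\simeq\Z^2$ is a central subgroup of finite index in the image of $C(z)$ acting on $X_T$, and $x_o^{-1}y_o$ fixes a point of $X_T$.
\end{enumerate}
\end{lem}
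\begin{proof}
An element fixing a point of $Y_T$ acts by a translation on the fiber $\C$ above that point. Together with (T2), this gives the first claim and (a).

In case (b), the outer parts acting trivially on $Y_T$ are translations, and they contain $\langle\tau_o\rangle$ with finite index because $G$ is finite. The statement on $\langle z_o,\tau_o\rangle$ then follows from (T1). A group whose center has finite index has finite commutator subgroup. Its torsion elements therefore form a normal subgroup with torsion-free abelian quotient. Since $x_o^k=y_o^k$, the element $x_o^{-1}y_o$ has finite order.
\end{proof}

\section{The infinite series}\label{sec:series}

For $m\geqslant2$ and $I\subset\{1,\ldots,n\}$, let $\Aa(m,n,I)$ be the arrangement in $\C^n$ formed by the hyperplanes $t_j=\xi t_l$ for $j\neq l$ and $\xi\in\mu_m$, and $t_j=0$ for $j\in I$. The arrangement of $G(m,p,n)$ is of this form. We use standard facts on mapping class groups, for which we refer to \cite{fm,kerckhoff}.

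\begin{prop}\label{prop:series}
The following pairs are tame:
\begin{enumerate}[(a)]
\item the braid arrangement in $\C^n/\C(1,\ldots,1)$, with $G=\Sy_n$;
\item the arrangement $\Aa(m,n,I)$, with $G$ the group of monomial matrices with nonzero entries in $\mu_m$ which preserve $I$.
\end{enumerate}
\end{prop}

Both families are stable under restriction to a flat, and the stabilizer of the flat acts by transformations of the same kind. By Lemma \ref{lem:basic} and induction, we may assume that $\dim V\geqslant3$, and it is enough to prove two facts:
\begin{enumerate}[(i)]
\item elements of finite order on $\wt Y$ have fixed points;
\item if $z\in P$ acts nontrivially on $\wt Y$, then $C(z)$ acts on $\wt Y$ through a virtually cyclic group, or preserves a simply connected tube about a flat $L\neq V$.
\end{enumerate}

In case (a), $\wt Y$ is the Teichm\"uller space of the plane with $n$ punctures, and (i) is Nielsen realization. If $z$ is pseudo-Anosov, then its centralizer is virtually cyclic modulo $\tau$. If $z$ is reducible, then the outermost curves of its canonical reduction system determine the required tube.

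We now consider case (b). Put $a_j:=t_j^m$. Let $O$ be the orbifold obtained from the plane by removing $a_j$ for $j\in I$ and placing a cone point of order $m$ at the other $a_j$. It is hyperbolic, with Fuchsian group $\Phi$ acting on a disc $\mathbb{D}$. The orbifold $Y/G$ parametrizes the configurations of the $a_j$ together with one point $o\in O$, namely the origin, up to affine maps. Hence $\wt Y$ is the Bers fiber space \cite{bers}, which fibers over the Teichm\"uller space of $O$ with fiber $\mathbb D$. The image $\Lambda$ of $\wh G$ acting on $\wt Y$ fits in an exact sequence
\[1\to\Phi\to\Lambda\to\Mod\to1,\]
where $\Mod$ is the group of mapping classes of $O$ fixing $\infty$. An element of finite order preserves a fiber, by Nielsen realization, and acts on it as an isometry of finite order. This proves (i).

A nonempty essential multicurve $\mathfrak c$ of $O$ has a dual tree $\mathcal T_{\mathfrak c}$, whose vertices are the components of the complement of its preimage in $\mathbb D$. The stabilizer of $\mathfrak c$ in $\Lambda$ acts on this tree without inversions, since it preserves the side of each curve which contains $\infty$. For the same reason, an element fixing an edge centralizes the infinite cyclic stabilizer of that edge in $\Phi$. Segments of length $3$ have trivial stabilizer in $\Phi$. (Length $2$ is not enough when a curve bounds a disc with two cone points of order $2$.)

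We say that a subgroup of $\Lambda$ is \nit{reducible} if it fixes a cusp of $\mathbb D$, or if it preserves some $\mathfrak c$ and fixes a vertex of $\mathcal T_{\mathfrak c}$.

\begin{lem}
A reducible subgroup preserves a simply connected tube about a flat $L\neq V$.
\end{lem}
\begin{proof}
We choose a family of curves, a region $R$ of $O$, and a flat, as follows.
\begin{itemize}
\item If the fixed vertex lies over the unbounded component of $O\setminus\mathfrak c$, we keep the outermost curves of $\mathfrak c$ and take this component for $R$. On the flat, the points $a_j$ inside each curve coincide.
\item For any other vertex, we keep only the outermost curve surrounding the corresponding component, and $R$ is the disc it bounds. The flat is given by $t_j=0$ for $a_j\in R$.
\item For a cusp, we keep no curve and $R$ is a neighborhood of the corresponding puncture. The flat is $t_j=0$ if the puncture is $a_j$. It is a line on which all the $a_j$ coincide if the puncture is $\infty$.
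\end{itemize}
In each case, the group preserves the chosen curves and a component $\wt R\subset\mathbb D$ of the preimage of $R$. Consider the points of $\wt Y$ for which the chosen curves are short and $o$ lies in $\wt R$. Up to an equivariant deformation, they form the image of a tube about such a flat. This set fibers over a contractible open subset of Teichm\"uller space, with contractible fiber $\wt R$. So the tube is simply connected.
\end{proof}

\begin{lem}\label{lem:fill}
Let $C\subset\Lambda$ normalize an infinite subgroup $\Phi_0\subset\Phi$. If $\Phi_0$ is centralized by a subgroup of $C$ with infinite image in $\Mod$, then $C$ is reducible.
\end{lem}
\begin{proof}
If $\Phi_0$ contains no hyperbolic element, then it fixes a unique cusp, and so does $C$. Otherwise, consider the closed geodesics defined by its hyperbolic elements. Infinitely many mapping classes fix each of them, so they do not fill $O$. The suborbifold which they fill thus has a nonempty essential boundary $\mathfrak c$, which is preserved by $C$. No geodesic of the family crosses $\mathfrak c$, so every element of $\Phi_0$ fixes a vertex of $\mathcal T_{\mathfrak c}$. As segments of length $3$ have trivial stabilizer, the fixed tree of $\Phi_0$ is nonempty and bounded. Its center is fixed by $C$.
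\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:series}]
It remains to prove (ii) in case (b). We identify $z$ with its image in $\Lambda$, which has infinite order by (i). Let $C$ be its centralizer in $\Lambda$, and assume that $C$ is not virtually cyclic. We show that $C$ is reducible. The image $\beta\in\Mod$ of $z$ is a pure mapping class of a punctured sphere, so it is trivial or of infinite order.

If $\beta=1$, then $z\in\Phi$ and $C\cap\Phi$ is cyclic. Thus $C$ has infinite image in $\Mod$, and Lemma \ref{lem:fill} applies to $\Phi_0=\langle z\rangle$. If $\beta\neq1$ and $C\cap\Phi$ is infinite, then the lemma applies to $\Phi_0=C\cap\Phi$, which is centralized by $\langle z\rangle$.

Assume lastly that $C\cap\Phi$ is finite. The centralizer of $\beta$ is not virtually cyclic, so $\beta$ is not pseudo-Anosov. Its canonical reduction system $\mathfrak c$ is then nonempty and preserved by $C$. The element $z$ fixes no edge of $\mathcal T_{\mathfrak c}$, since it would centralize the edge group. If it fixes a vertex, then this vertex is unique and is fixed by $C$. Otherwise $z$ has an axis, on which $C$ acts by translations. The kernel $C_0$ of this action is infinite, and so is its image in $\Mod$. The edge groups along the axis generate a subgroup $\Phi_0$ which is centralized by $C_0$ and normalized by $C$. We conclude by Lemma \ref{lem:fill}.
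\end{proof}

\section{Exceptional groups and ball quotients}\label{sec:balls}

In this section, $W$ is one of the groups of Table \ref{table} and $\Aa$ is its arrangement. We take $G=W$, except for $W=D_4$, where $G$ is the Weyl group of type $F_4$. The latter is an extension of $\Sy_3$ by $W$, and it contains the triality.

A flat $L\neq V$ is \nit{irreducible} if $W_L$ is. In this case we set $\kappa_L:=\kappa\cdot\#\{H\in\Aa~|~H\supset L\}/\codim L$. The table lists the types of the irreducible flats, which can be read in \cite[Appendix C]{ot}. A flat $K$ is \nit{elliptic} if every irreducible factor of $W_K$ is of type $A_1$ or $A_2$. In particular $V$ is elliptic.

\begin{table}[h]
\[\begin{array}{c|c||c|c|c}
W&\kappa&\kappa_L<1&\kappa_L=1&\kappa_L>1\\\hline
H_3&1/2&A_1,A_2&&I_2(5)\\
G_{24}&1/2&A_1,A_2&B_2&\\
G_{27}&1/2&A_1,A_2&B_2&I_2(5)\\
D_4&1/2&A_1,A_2&A_3&\\
F_4&1/2&A_1,A_2&B_2&B_3\\
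G_{29}&1/2&A_1,A_2&B_2,A_3&B_3,G(4,4,3)\\
E_6&1/2&A_1,A_2&A_3&A_4,D_4,A_5,D_5\\
G_{31}&3/5&A_1,A_2&&G(4,2,2),A_3,G(4,2,3)
\end{array}\]
\caption{Parameters and irreducible flats.}\label{table}
\end{table}

The point of these parameters is that the irreducible flats with $\kappa_L<1$ have codimension at most $2$, while those with $\kappa_L>1$ have dimension at most $2$.

\subsection{Reminders on ball quotients}
Let $Y^+$ be obtained from $\PP(V)$ by blowing up the irreducible flats with $\kappa_L\geqslant1$, in order of increasing dimension. The divisor attached to $L$ is a product $E_L=\PP(L)^+\times\PP(V/L)^+$ of similar blow-ups. No parabolic subgroup of $W$ has two irreducible factors with $\kappa_L\geqslant1$, so the $G$-translates of $E_L$ are pairwise disjoint. The inclusion of $U_L/\C^*$ in the trace on $Y$ of a regular neighborhood of $E_L$ is an equivariant homotopy equivalence.

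The Dunkl systems with the above constant parameters are hyperbolic and satisfy the Schwarz condition. They appear in the tables of \cite[Section 8]{chl} (see also \cite{deraux}) with $p=2/(1-\kappa)\in\{4,5\}$, the system $D_4$ being that of $F_4$ with $(p_1,p_2)=(2,4)$. We need the following description, which is \cite[Theorem 6.2]{chl} together with the local description of the developing map given in Sections 2 and 6 of that paper.

\begin{theo}[Couwenberg--Heckman--Looijenga]\label{chl}
The manifold $Y$ has a $G$-invariant complex hyperbolic structure with the following properties.
\begin{enumerate}[(a)]
\item The monodromy group $\Gamma$ of $\wh G$ is a lattice acting on the complex ball $\B$. The developing map is a covering $\wt Y\to\B\setminus\Hh$, where $\Hh$ is the union of a $\Gamma$-invariant locally finite family of complex hyperplanes. It induces an isomorphism $Y/G\simeq(\B\setminus\Hh)/\Gamma$.
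\item This isomorphism extends to a continuous map from $Y^+$ onto the Baily--Borel compactification of $\B/\Gamma$. It identifies $\bigl(\bigcup_{K\text{ elliptic}}Y^K\bigr)/G$ with an open union of strata of $\B/\Gamma$. The fiber over a cusp is the $G$-orbit of a divisor $E_L$ with $\kappa_L=1$. The fiber over any other point is the $G$-orbit of a subset $\PP(L)^+\times\{q\}$ of $E_L$, where $\kappa_L>1$ and $q$ lies in the open stratum of $\PP(K/L)$ for an elliptic flat $K\supset L$. The orbit of $L$ is constant along each stratum.
\item Let $b\in\B$ be attached to $(L,K)$ as in (b), with $L=0$ for the points over $Y^K$. The normal space at $b$ to the stratum of $b$ is an orthogonal sum of \nit{slices}, and the tangent arrangement of $\Hh$ is the product of arrangements in the slices. There is one slice of dimension $\dim L$, and one of dimension $\codim K_j$ for each irreducible factor $W_{K_j}$ of $W_K$.
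\item Give curvature $1$ to the projective line of a slice of dimension $2$, and remove the points given by $\Hh$. Its universal cover is isometric to that of $\PP(X_{K_j})$, respectively $Y^L$, endowed with a spherical cone metric invariant under the stabilizer of the flat. The cone angles of $\PP(X_{K_j})$ are $2\pi(1-\kappa)$. The cone angle of $Y^L$ at the point given by a line $I\subset L$ is $2\pi(\kappa_I-1)$ if $I$ is irreducible, and $2\pi(1-\kappa)$ otherwise.
\end{enumerate}
\end{theo}

\begin{lem}\label{lem:slices}
A slice of dimension $2$ contains at least three lines of $\Hh$, and every point of its projective line is at distance at most $\pi/2$ from one of them.
\end{lem}
\begin{proof}
Both properties can be checked on the punctured spheres of Theorem \ref{chl}(d). There are four types.
\begin{itemize}
\item For $K_j$ of type $A_2$, there are three punctures. The quotient by $\Sy_3$ is the double of a triangle with angles $\pi/2$, $\pi/3$ and $\pi(1-\kappa)/2$.
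\item For $L$ of type $G(4,2,2)$ in $G_{31}$, there are six punctures, of type $G(4,2,3)$ and angle $4\pi$. The stabilizer of $L$ acts on $\PP(L)$ as the rotation group of the octahedron which they span. The quotient is the double of a triangle with angles $\pi/2$, $\pi/3$, $\pi/2$.
\item For $L$ of type $D_4$ in $E_6$, there are three punctures, of type $D_5$ and angle $2\pi$, permuted by $\Sy_3$. The quotient is again the double of a triangle with angles $\pi/2$, $\pi/3$, $\pi/2$.
\item For $L$ of type $A_4$ in $E_6$, there are two punctures of type $D_5$ and angle $2\pi$, and two of angle $\pi$, of types $A_4\times A_1$ and $A_5$.
\end{itemize}
In the first three cases, one vertex of the triangle is a puncture, and a spherical triangle without obtuse angle has diameter at most $\pi/2$. In the last case, the sphere is the quotient of the round sphere by a half-turn, and both poles are punctures.
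\end{proof}

\subsection{A $\CAT(-1)$ space}
Let $\wh Y$ be the metric completion of $\wt Y$, where $\B$ is scaled to have sectional curvature at most $-1$. It maps onto $\B$, and we call \nit{strata} of $\wh Y$ the connected components of the preimages of the open strata of $(\B,\Hh)$. Let $\Lambda$ be the image of $\wh G$ in the isometry group of $\wh Y$. The kernel $D$ of $\Lambda\to\Gamma$ is the deck group of $\wt Y\to\B\setminus\Hh$.

We fix a $\Gamma$-invariant family of disjoint horoballs at the cusps, with cocompact complement. We take them so small that each meets only those hyperplanes which pass through its center. Let $\Omega$ be one of these horoballs, or a ball of $\B$ meeting only the hyperplanes through its center. Then $\Omega\setminus\Hh$ is a deformation retract of the complement in $\B$ of the hyperplanes meeting $\Omega$. Consequently,
\begin{equation}\label{inj}
\text{the components of the preimage of $\Omega\setminus\Hh$ in $\wt Y$ are simply connected.}
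\end{equation}
In particular, a neighborhood of a point of $\wh Y$ is modeled on the product of a linear space with the completed universal covers of the complements of $\Hh$ in the slices.

\begin{prop}
The space $\wh Y$ is $\CAT(-1)$.
\end{prop}
\begin{proof}
Consider at least two lines in $\C^2$. By \cite[Corollary 8.5]{pp}, the completed universal cover of their complement is $\CAT(0)$ if every complex line makes an angle at most $\pi/4$ with one of them. This condition is Lemma \ref{lem:slices}. The completed universal cover of $\C^*$ is also $\CAT(0)$. Thus all tangent spaces of $\wh Y$ are $\CAT(0)$. Moreover, the complements of the tangent arrangements of $\Hh$ are aspherical, being products of arrangement complements of rank at most $2$.

By \cite[Theorem 1.3]{allcock}, these two conditions imply the result. That theorem applies to the completed universal cover of the complement of a locally finite union of totally geodesic submanifolds of codimension $2$, in a complete Riemannian manifold of curvature at most $-1$.
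\end{proof}

\begin{lem}\label{lem:fix}
If a subgroup $D_0\subset D$ fixes a point of $\wh Y$, then $\Fix(D_0)$ is the closure of a stratum. The closure of every stratum is of this form, hence is convex.
\end{lem}
\begin{proof}
The stabilizer in $D$ of a point is the product of the fundamental groups of the complements in its slices. For a slice of dimension $2$, this group is $F\times\Z$ with $F$ free of rank at least $2$. A point lying above a line, other than the apex, has as stabilizer the cyclic group generated by a meridian. Distinct lifts of lines give subgroups whose images in $F$ intersect trivially. So a subgroup of $F\times\Z$ fixes the whole factor, exactly one lift of a line, or only the apex.

It follows that $\Fix(D_0)$ coincides, near each of its points, with the closure of a single local stratum. These local strata are connected and dense in their closures. Since $\Fix(D_0)$ is convex, they belong to one and the same stratum. For the last claim, take for $D_0$ the stabilizer of a point of the given stratum.
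\end{proof}

\subsection{Centralizers}

\begin{prop}\label{prop:balls}
The pair $(\Aa,G)$ is tame.
\end{prop}
\begin{proof}
Let $z\in P$. By Lemma \ref{lem:basic}(a), we may replace $z$ with a power. Let $C$ be the image of $C(z)$ in $\Lambda$.

\emph{Step 1.} We claim that one of the following holds:
\begin{enumerate}[(i)]
\item $C$ preserves a stratum $S$, and either $z$ acts trivially on $S$ or $C$ acts on $S$ through a virtually cyclic group;
\item $C$ preserves a component of the preimage of the horoballs in $\wh Y$.
\end{enumerate}
An isometry of a complete $\CAT(-1)$ space has a fixed point, or a unique axis, or arbitrarily small displacements without a fixed point \cite{bh}.

If $z$ has a fixed point, then its image in $\Gamma$ has finite order, and we may assume that $z$ acts as an element of $D$. Lemma \ref{lem:fix} applied to $\Fix(z)$ gives (i).

If $z$ has an axis, then $C$ acts on it by translations. Let $p$ be a point of the axis, lying over $b\in\B$. Short geodesics issuing from $p$ project isometrically to $\B$, and the orbit $\Gamma b$ is discrete. So the group of translations is discrete. The kernel of the action on the axis has finite image in $\Gamma$. Its intersection $D_0$ with $D$ is thus a normal subgroup of $C$, with $C/D_0$ virtually cyclic. Lemma \ref{lem:fix} applied to $D_0$ gives (i).

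For the last case, note that each $p\in\wh Y$ has a neighborhood which is disjoint from its translates by the elements of $\Lambda$ not fixing $p$, with a radius depending only on the image of $p$ in $\B/\Gamma$. By compactness, there is $\eta>0$ with the following property: an element of $\Lambda$ moving by less than $\eta$ a point outside the preimage of the horoballs has a fixed point. The set of points moved by $z$ by less than $\eta$ is nonempty, convex and $C$-invariant. It lies over the horoballs, which gives (ii).

\emph{Step 2.} Assume that (i) holds and that $S$ lies over $Y^K$, with $K$ elliptic. By Theorem \ref{chl}(b), the strata over $Y^K$ correspond equivariantly to the tubes $T$ about $K$, with $S=Y_T$. So $C(z)$ preserves a tube satisfying (T1).

Let $g\in C$ have finite order on $S$. By Lemma \ref{lem:fix}, it fixes a point $p$ of the convex set $\overline S$. Near $p$, the stratum $S$ is the product of a linear space with universal covers of complements of central arrangements of dimension $1$ or $2$. On this product, $g$ acts as a lift of a linear map, of finite order. It permutes the factors. On each factor, the first power of $g$ preserving it has a fixed point, by the proofs of Lemmas \ref{lem:basic}(c) and \ref{lem:outer}. Hence $g$ fixes a point of $S$, and (T2) holds.

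\emph{Step 3.} In the remaining cases, the stratum or the horoball is attached to the orbit of a flat $L$ with $\kappa_L\geqslant1$. Choose disjoint regular neighborhoods of the translates of $E_L$. By Theorem \ref{chl}(b), and after shrinking the horoballs, a small connected neighborhood of $S$, or the component in (ii), meets $\wt Y$ in a connected set lying over one of these neighborhoods. This determines a tube $T$, which is preserved by $C(z)$. We may assume that it is a tube about $L$.

We show that $T$ is simply connected. Fix $b\in X_L$, and let $\gamma$ be a loop in $X^L$ such that $\gamma+sb$ is null-homotopic in $X$ for small $s>0$. As $s\to0$, the image of this loop in $Y^+$ approaches $\PP(L)^+\times\{[b]\}$, which is contracted to a point or to a cusp. By \eqref{inj}, this image is null-homotopic within the trace on $Y$ of the regular neighborhood of $E_L$. So $(\gamma,1)$ is a power of $\tau$ in $\pi_1(X^L)\times\pi_1(X_L)$. The inner part of $\tau$ has infinite order, and thus $\gamma$ is trivial.

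By Lemma \ref{lem:basic}(b), it remains to see that $(\Aa^L,N_G(L))$ is tame. Table \ref{table} shows that $\dim L\leqslant2$, unless $L$ is of type $A_3$ in $E_6$. In that case, write the roots of $E_6$ as the roots of $D_5$ together with the half-spin weights, and take $L=\{x_3=x_4=x_5=0\}$. The restricted hyperplanes are the kernels of $x_1$, $x_2$, $x_1\pm x_2$ and $t_3+(\pm x_1\pm x_2)/2$, where $t_3$ is a multiple of the last coordinate. The group $N_G(L)$ acts by signed permutations of $x_1,x_2$. In the coordinates $t_1=(x_1+x_2)/2$, $t_2=(x_1-x_2)/2$ and $t_3$, we obtain $\Aa(2,3,\{1,2\})$ with a monomial action. Proposition \ref{prop:series} applies.
\end{proof}

\section{Regular elements on flats}\label{sec:regular}

Inner parts need not lie in a braid group, so our induction has to involve reflection cosets.

\begin{definition}
Let $W$ be irreducible and let $\varphi\in U(V)$ normalize $W$. The pair $(W,\varphi)$ is \nit{admissible} if, up to multiplying $\varphi$ by a scalar and by an element of $W$, one of the following holds:
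\begin{itemize}
\item $W$ has rank at most $2$, or is of type $D_4$;
\item $W=G(m,p,n)$ with $m\geqslant2$, and $\varphi\in G(m,1,n)$;
\item $W$ is of type $A_n$, $H_3$, $G_{24}$, $G_{27}$, $F_4$, $G_{29}$, $G_{31}$ or $E_6$, and $\varphi=1$.
\end{itemize}
For a reducible group $W$, we require each irreducible factor to be admissible for the first power of $\varphi$ which preserves it.
\end{definition}

In the irreducible case, we always normalize $\varphi$ in this way, and so that $G:=\langle W,\varphi\rangle$ is finite. For $D_4$, we may assume that $\varphi$ is monomial or is a triality. By the previous sections, $(\Aa,G)$ is tame.

If $w\in W\varphi$ preserves a flat $L$, then $(W_L,w|_{L^\perp})$ is admissible. Indeed, the normalizer of a group of type $A$ is generated by that group and the scalars, and this settles the infinite series. In the other cases, a factor of $W_L$ has rank at most $2$, or is of type $A$, $D_4$, $B_3$, $D_5$, $G(4,4,3)$ or $G(4,2,3)$. The last four groups have a unique system of imprimitivity \cite[Chapter 2]{lt}, so their normalizers are monomial.

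For the rest of this section, we fix an irreducible admissible pair $(W,\varphi)$, and lifts $x,y$ of elements of $W\varphi$ with $x^k=y^k=z\in P$. We also fix a tube $T$ about $L$ which is adapted to $z$, and we assume that $z$ acts trivially on $Y_T$. By Lemma \ref{lem:outer}(a), there is a scalar $\zeta$ such that both $w_x$ and $w_y$ have a $\zeta$-eigenvector in $X^L$.

Let $N:=N_W(L)$. An element of $N_G(L)$ is \nit{compatible} if it fixes the $B(W_L)$-conjugacy class of the inner part $z_i$. This is the case of $w_x$ and $w_y$. Our goal is the following result, which is Springer's conjugacy theorem \cite{springer} when $L=V$.

\begin{prop}\label{prop:regular}
The restrictions $w_x|_L$ and $w_y|_L$ are conjugate by a compatible element of $N$.
\end{prop}

\subsection{The infinite series}
Let $W=G(m,p,n)$ with $m\geqslant2$, and let $\varphi\in G(m,1,n)$. After conjugating by a diagonal matrix, $L$ consists of the vectors which vanish on a set $J_0$ of coordinates and take a constant value $t_j$ on each of some blocks $J_1,\ldots,J_r$. On $X^L$, the $t_j^m$ are distinct, and $t_j$ can vanish only if $p=m$, $J_0=\varnothing$ and $|J_j|=1$. We have $W_L=G(m,p,|J_0|)\times\prod_j\Sy(J_j)$.

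Color each block $J_j$ by its size and by the conjugacy class of the corresponding component of $z_i$. Let $N'$ be the group of monomial transformations of the $t_j$ which have nonzero entries in $\mu_m$ and preserve the colors. It contains $u:=w_x|_L$ and $v:=w_y|_L$. If $g\in N'$ has nonzero entries $g_j$, put $\psi(g):=\prod_jg_j^{|J_j|}$. This defines a character of $N'$. Any $g\in\ker\psi$ extends, by the identity on $J_0$, to a compatible element of $W$. So it is enough to show that $u$ and $v$ are conjugate under $\ker\psi$.

Let $d$ be the order of $\zeta^m$. The nonzero coordinates of a $\zeta$-eigenvector of $u$ in $X^L$ are permuted in cycles of length $d$, and the product of the entries of $u$ along each cycle is $\zeta^d$. There is at most one other coordinate. It belongs to a singleton block, on which $u$ acts by some $\eta\in\mu_m$. For $d>1$, such a coordinate occurs exactly when the number of singleton blocks is not divisible by $d$. For $d=1$, if a coordinate is allowed to vanish, we may always single out one singleton block, possibly with $\eta=\zeta$. In both cases $\eta$ is determined by $\psi(u)$, which is then the product of the nonzero entries of $\varphi$. The same description holds for $v$, so $u$ and $v$ are conjugate in $N'$.

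It remains to show that the centralizer of $u$ in $N'$ has the same image under $\psi$ as $N'$. For each cycle, this centralizer contains the restriction of $u$ to the cycle, and the scalars $\mu_m$ on the cycle. The products of their entries are $\zeta^d$ and the $d$-th powers in $\mu_m$. These generate $\mu_m$, because $\langle\zeta,\mu_m\rangle$ is cyclic of order $md$. The centralizer also contains the scalars $\mu_m$ on the singled out block, if there is one. So its image contains $\xi^{|J_j|}$ for all $\xi\in\mu_m$ and all $j$, as required.

For type $A$, we argue in the same way with $m=1$ and $\psi=1$. If $d=1$, then $u=v=1$. Otherwise, $u$ and $v$ are products of $d$-cycles with at most one fixed block. The color of that block is the only one whose multiplicity is not divisible by $d$.

\subsection{A lemma on triality}
The following result will be needed for $E_6$. Its notation is independent of the rest of the section.

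\begin{lem}\label{lem:triality}
Let $W$ be of type $D_4$, let $G$ be of type $F_4$, and let $\varphi$ be a triality. If $z\in P$ is the $k$-th power of lifts $x$ and $y$ of elements of $W\varphi$ and $W\varphi^{-1}$ respectively, then the image of $C(z)$ in $G/W\simeq\Sy_3$ contains a transposition.
\end{lem}
\begin{proof}
Let $T$ be the adapted tube given by Proposition \ref{prop:balls}, about a flat $L$. Since $x$ preserves $L$, the $W$-orbit of $L$ is stable under triality. So $W_L$ is trivial or of type $A_1$, $A_2$ or $A_1^3$, and $N_G(L)$ maps onto $\Sy_3$.

Assume that $z$ acts trivially on $Y_T$. Every element of $N_G(L)$ fixes the conjugacy class of $z_i$. This is clear for the first three types. For $A_1^3$, it holds because $x$ permutes the three factors cyclically, so that the three exponents of $z_i$ are equal. As $z_o$ is central, $C(z)$ maps onto $\Sy_3$.

Otherwise, $b:=x^{-1}y$ fixes a point of $X_T$ by Lemma \ref{lem:outer}(b), and $w_b\in W\varphi$. The fixed space of $w_b$ lies in a $W$-translate of the plane $V^\varphi$. Nonzero vectors of this plane have stabilizers of type $1$, $A_1$ or $A_1^3$. Since $\dim L\geqslant2$, either $L$ is a hyperplane on which $w_b$ fixes only a line, or $L=V$.

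In the first case, $T$ comes from Step 2 of the proof of Proposition \ref{prop:balls}, so $Y_T$ is a stratum with convex closure. The element $b$ has an isolated fixed point in $Y_T$, which is therefore its only fixed point. Then $z$ fixes this point, which is impossible for a nontrivial deck transformation.

In the second case, we may assume after conjugation that $w_b=\varphi$. Then $b$ has order $3$. Since $\wt X$ is contractible \cite{deligne}, Smith theory shows that the fixed set $\Sigma$ of $b$ in $\wt X$ is connected. It lies over $V^\varphi$ and is preserved by $z$. A diagram automorphism of order $2$ fixes $V^\varphi$ pointwise, so one of its lifts fixes $\Sigma$ pointwise. The commutator of this lift with $z$ is a deck transformation fixing $\Sigma$, hence is trivial.
\end{proof}

\subsection{The remaining groups}
We use the theory of Lehrer and Springer \cite[Chapters 11 and 12]{lt}. Let $E$ be a $\zeta$-eigenspace of maximal dimension of an element $w_E\in W\varphi$. Every $\zeta$-eigenspace of an element of $W\varphi$ lies in a $W$-translate of $E$. The stabilizer of $E$ in $W$ induces on $E$ a reflection group $W(E)$, whose hyperplanes are the traces of those hyperplanes of $W$ which do not contain $E$. If $\varphi=1$, its degrees are the degrees $d_j$ of $W$ with $\zeta^{d_j}=1$. The groups $W(E)$ used below are listed in \cite{springer,lt}.

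The \nit{closure} of a flat $F$ of $W(E)$ is the smallest flat of $W$ containing it. Choose $g\in W$ which sends into $E$ a $\zeta$-eigenvector of $w_x$ lying in $X^L$. Then $gL$ is the closure of $F:=E\cap gL$. By Steinberg's theorem, $gw_xg^{-1}$ and $w_E$ agree on $gL$. In the same way $w_y$ gives a flat $F'$. The stabilizer of $E$ commutes with $w_E$ modulo the pointwise stabilizer of $E$. So $w_x|_L$ and $w_y|_L$ are conjugate under $N$ as soon as the following holds:
\begin{equation}\label{S}
\text{flats of $W(E)$ with $W$-conjugate closures are $W(E)$-conjugate.}
\end{equation}
This is automatic if $L=V$, in which case $F=F'=E$ and compatibility is no condition. If $E=V$ or $\dim L=1$, then $w_x|_L=w_y|_L=\zeta$. This settles the groups of rank at most $2$. We now assume that $L\neq V$, $E\neq V$ and $\dim L\geqslant2$, and we conjugate so that $g=1$. In each case we check \eqref{S}, which is trivial if $\dim E=1$, and we show that the conjugating element can be chosen compatible.

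Let $Q$ be the quotient of $N$ by the subgroup of those elements which act on each irreducible summand of $L^\perp$ as a scalar times an element of $W_L$. Compatibility depends only on the image in $Q$. If all factors of $W_L$ are of type $A$, then $Q$ is a group of permutations of the factors. When $\varphi=1$, let $q_x,q_y\in Q$ be the images of $w_x,w_y$. Any element of $N$ conjugating $w_x|_L$ to $w_y|_L$ is compatible in each of the following situations:
\begin{enumerate}[(R1)]
\item the factors of $W_L$ are of type $A$, and $w_x$ permutes them transitively;
\item $q_x$ and $q_y$ generate $Q$;
\item $q_x=q_y$, and $q_x$ generates its centralizer in $Q$.
\end{enumerate}
Note that (R3) holds if $Q\subset\Sy_3$ and $q_x=q_y\neq1$.

Assume that $\zeta$ is regular, that is, $E$ meets $X$. Let $h(F)$ be the number of hyperplanes of $W$ containing $F$. The sum of $h(F)$ over the hyperplanes $F$ of $W(E)$ is $|\Aa|$. So if $W(E)$ has exactly two classes of hyperplanes, of sizes $n_1$ and $n_2$, and if their closures are conjugate, then $n_1+n_2$ divides $|\Aa|$. Moreover, if $F$ is a hyperplane of $E$, then the $\zeta$-eigenspace of $w_E$ in $L^\perp$ is a line which meets $X_L$. Hence $w_x$ permutes the factors of $W_L$ transitively. If $\zeta$ is regular and $\dim E=1$, then $L=V$, a case already settled. We write $d$ for the order of $\zeta$.

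\subsubsection{The groups $H_3$, $G_{24}$ and $G_{27}$}
Their degrees are $(2,6,10)$, $(4,6,14)$ and $(6,12,30)$. So $\dim E=1$. Since $W_L$ has rank $1$, (R1) applies.

\subsubsection{The group $D_4$ with a triality}
All eigenvalues which occur are regular, and we only have to consider $W(E)=G(6,6,2)$ for $d\in\{1,2\}$, and $W(E)=G_4$ for $d\in\{3,6\}$. In the first case, the two classes of hyperplanes have closures of types $A_1$ and $A_1^3$. In the second case there is a single class. So \eqref{S} holds, and (R1) applies.

\subsubsection{The group $F_4$}
All eigenvalues are regular. We have $W(E)=G_8$ for $d=4$, with one class of hyperplanes, and $W(E)=G_5$ for $d\in\{3,6\}$, with two classes of size $4$. If these two classes had conjugate closures, then each closure would contain $24/8=3$ pairs of roots and be of type $A_2$. All roots of $F_4$ would then have the same length. So \eqref{S} holds. Either (R1) applies, or $W_L$ is of type $B_2$. In the latter case $Q$ is trivial, because $N$ preserves root lengths.

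\subsubsection{The group $G_{29}$}
Its degrees are $4,8,12,20$, so $\dim E=1$. The orders $5,10,20$ are regular. As $W$ contains $\mu_4$, it remains to consider $d=3$ and $d=8$. The group contains $G(4,4,4)$, and its other hyperplanes are given by $\sum_j i^{a_j}x_j=0$ with $\sum_ja_j\equiv0\pmod4$.

For $d=3$, the line $E$ is spanned by $(1,\zeta_3,\zeta_3^2,0)$. This vector lies on exactly one hyperplane, so (R1) applies. For $d=8$, it is spanned by $(1,\zeta_8,0,0)$, with $w_E(x_1,x_2,x_3,x_4)=(x_2,ix_1,-ix_3,x_4)$. Then $W_L=G(4,4,2)$ and $|Q|\leqslant2$. The element $w_E$ exchanges the two classes of reflections of $W_L$, so (R2) applies.

\subsubsection{The group $G_{31}$}
All eigenvalues are regular. We have $W(E)=G_{10}$ for $d\in\{3,6,12\}$, with $6+8$ hyperplanes, and $W(E)=G_9$ for $d=8$, with $6+12$ hyperplanes. Neither $14$ nor $18$ divides $|\Aa|=60$, so \eqref{S} holds. Rule (R1) applies unless $W_L=G(4,2,2)$. In this case $Q\subset\Sy_3$ acts faithfully on the three classes of reflections. The eigenlines of the nonscalar elements of $G(4,2,2)$ are reflecting lines, whereas $w_E$ has an eigenspace of dimension $1$ which meets $X_L$. So $q_x\neq1$.

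If $z_i$ is a power of the full-twist, then all elements of $N$ are compatible. Otherwise, $x_i$ and $y_i$ act on the hyperbolic plane $\wt{X_L}/\C$ as two orientation-preserving $k$-th roots of an isometry of infinite order. They thus act in the same way, so $q_x=q_y$ and (R3) applies.

\subsubsection{The group $E_6$}
Its degrees are $2,5,6,8,9,12$, and all eigenvalues are regular except for $d=5$. We have to consider $2\leqslant d\leqslant6$.

For $d=5$, the flat $L$ contains the span of a root subsystem of type $A_4$. So $W_L$ has rank $1$, and (R1) applies.

For $d=4$, the group $W(E)=G_8$ has one class of six hyperplanes. For $d=6$, the group $W(E)=G_5$ has two classes of size $4$, and $8$ does not divide $|\Aa|=36$. So \eqref{S} holds. In both cases $h(F)<9$, so the factors of $W_L$ are of type $A$ and (R1) applies.

For $d=2$, we have $w_E=-\sigma$, where $\sigma$ is the diagram automorphism, and $W(E)$ is of type $F_4$. The closures of its standard flats are given by the $\sigma$-stable subdiagrams. The eleven classes of proper parabolic subgroups of $F_4$ give the eleven types
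\[1,\quad A_1,\quad A_1^2,\quad A_2,\quad A_2^2,\quad A_3,\quad A_1^3,\quad D_4,\quad A_5,\quad A_2A_1^2,\quad A_2^2A_1.\]
So \eqref{S} holds. The types $A_5$ and $A_2^2A_1$ have $\dim L=1$. For $A_1,A_2,A_3$, the group $Q$ is trivial. For $A_1^2,A_2^2,A_2A_1^2$, it has order $2$ and is generated by $q_x$. For $A_1^3$ and $D_4$, we have $Q\subset\Sy_3$, and $q_x,q_y$ are transpositions. So (R2) or (R3) applies.

For $d=3$, we have $W(E)=G_{25}$. It has one class of twelve hyperplanes, for which $h=3$, and two classes of lines, lying on two and on four hyperplanes respectively. So $h(F)\in\{3,6,12\}$ determines the class of $F$, which proves \eqref{S}. If $h(F)=3$, then (R1) applies. Otherwise $w_E$ has a $\zeta$-eigenspace of dimension $2$ in $L^\perp$, so $W_L$ has rank $4$. It is then of type $A_2^2$ or $D_4$.

In type $A_2^2$, the two factors correspond to the two hyperplanes of $G_{25}$ through $F$. These are exchanged by the stabilizer of $F$ in $G_{25}$, which commutes with $w_E$. So the centralizer of $w_x|_L$ in $N$ maps onto $Q$, and we can choose a conjugating element with trivial image in $Q$.

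In type $D_4$, we have $Q\subset\Sy_3$, and $w_E$ has order $3$. Only one degree of $D_4$ is divisible by $3$, so $w_E|_{L^\perp}\notin W_L$. Hence $q_x$ and $q_y$ are $3$-cycles. If they are equal, then (R3) applies. If they are inverse to each other, then Lemma \ref{lem:triality}, applied to $x_i$ and $y_i$, shows that a transposition also fixes the class of $z_i$. All elements of $N$ are then compatible.

This completes the proof of Proposition \ref{prop:regular}.

\section{Roots and centralizers}\label{sec:roots}

\begin{theo}\label{theo:twisted}
Let $(W,\varphi)$ be admissible, and let $x,y$ be lifts to $\wt X$ of elements of $W\varphi$ such that $x^k=y^k$. Then $x$ and $y$ are conjugate by an element of $B(W)$. If $x,y\in P(W)$, then $x=y$.
\end{theo}
\begin{proof}
We proceed by induction on the rank, the case of rank $0$ being trivial. We may replace $k$ with any of its multiples.

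We first reduce to the irreducible case. The elements $x$ and $y$ permute the factors of $\wt X$ in the same way, and we may assume that they do so cyclically, with $r$ factors. On the first factor, $x^r$ and $y^r$ lie over the same coset and have a common power. The irreducible case gives an element $c_1$ of the braid group of this factor with $c_1x^r=y^rc_1$. The maps $y^jc_1x^{-j}$, for $0\leqslant j<r$, are then the components of an element $c\in B(W)$ with $cx=yc$. Pure elements can be compared factor by factor.

Let now $W$ be irreducible. Multiplying $x$ and $y$ by the same $r_t$, we may assume that $\varphi$ is normalized and that $z:=x^k$ lies in $P$. Let $T$ be a tube about $L$ adapted to $z$. It is enough to arrange that $x_o=y_o$, by conjugating $x$ inside the stabilizer of $T$ in $C_{B(W)}(z)$. Indeed, $w_x^{-1}w_y$ then lies in $W_L$, so $x_i$ and $y_i$ lie over the same admissible coset of $W_L$. By induction they are conjugate under $B(W_L)$, which acts trivially on $X_T$.

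Assume that $z$ acts nontrivially on $Y_T$. By Lemma \ref{lem:outer}(b), $x_o^{-1}y_o$ fixes a point of $X_T$. So $w_x^{-1}w_y\in W$ fixes a point of $X^L$, and lies in $W_L$ by Steinberg's theorem. Thus $x_o^{-1}y_o$ is a deck transformation with a fixed point, and $x_o=y_o$.

Assume that $z$ acts trivially on $Y_T$, so that $z_o=r_{kt}$. Let $g\in N_W(L)$ be given by Proposition \ref{prop:regular}. After multiplying $g$ by an element of $W_L$, we can lift $g|_{L^\perp}$ to a map commuting with $z_i$. Together with any lift of $g|_L$, this gives an element of $B(W)$ which preserves $T$ and commutes with $z$. After conjugating $x$ by it, we have $w_x|_L=w_y|_L$.

Now $r_{-t}x_o$ and $r_{-t}y_o$ lift the same linear map $u$ of $L$, and both have fixed points by Lemma \ref{lem:outer}(a). The set $X^L\cap\ker(u-1)$ is the complement of finitely many hyperplanes in a complex vector space, so it is connected. Each of the two lifts therefore fixes pointwise a component of its preimage in $X_T$, and some deck transformation $c_o$ sends the first component to the second. Two lifts of $u$ with a common fixed point are equal, so $c_ox_oc_o^{-1}=y_o$. The element $(c_o,1)\in P$ commutes with $z$, which proves the first claim.

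If $x$ and $y$ are pure, then no conjugation is needed. In the first case we found $x_o=y_o$. In the second case, $x_o$ and $y_o$ are deck transformations with fixed points in $Y_T$, so both are equal to $r_t$. Then $x_i=y_i$ by induction.
\end{proof}

An irreducible group $W\notin\Ee$ is either admissible for $\varphi=1$, or equal to $G_{25}$, $G_{26}$ or $G_{32}$. For these three groups, the discriminant is that of $A_3$, $B_3$ and $A_4$ respectively \cite{os}. The resulting isomorphisms of braid groups preserve parabolic subgroups \cite{gmm}.

\begin{proof}[Proof of Theorem \ref{main}]
The statement is stable under direct products and depends only on the abstract group $B(W)$. It thus follows from Theorem \ref{theo:twisted}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closure}]
By \cite{gmm}, completed by \cite{remaining} for $G_{31}$, every element of $B(W)$ lies in a smallest parabolic subgroup, and this subgroup is the same for the element and for its nontrivial powers. So $y\in B_0$. The group $B_0$ is the braid group of a parabolic subgroup of $W$, and Theorem \ref{main} applies to it.
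\end{proof}

\begin{proof}[Proof of Theorem \ref{pure}]
We may assume that $W$ is irreducible. If $W$ is admissible, then roots are unique in $P(W)$ by Theorem \ref{theo:twisted}. Otherwise $W$ is real or is one of $G_{25},G_{26},G_{32}$. Then $P(W)$ is residually torsion-free nilpotent \cite{marin1,marin2}, and roots are unique in such a group. Finally, if $x\in P(W)$ and $g\in B(W)$ commutes with $x^k$, then $gxg^{-1}$ is a pure $k$-th root of $x^k$. It is therefore equal to $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nt}]
We may assume that $W$ is admissible, and that (a) and (b) fail. Let $z$ be a pure nontrivial power of $x^k$, and let $T$ be a tube about $L$ adapted to $z$. The centralizer of $x$ preserves $T$, so it normalizes $B(W_L)$. Since (b) fails, we have $L=V$. Since (a) fails, $z$ acts nontrivially on $\wt Y$.

By Lemma \ref{lem:outer}, the group $C_{B(W)}(z)$ has a central subgroup $\Z^2$ of finite index, and its elements of finite order fix points of $\wt X$. As $B(W)$ acts freely, $C_{B(W)}(z)$ is torsion-free, hence isomorphic to $\Z^2$. It contains $x$, so it is equal to both $C_{B(W)}(x)$ and $C_{B(W)}(x^k)$.
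\end{proof}

\begin{rem}\label{rem:open}
The five groups of $\Ee$ also have ball quotients, for $\kappa=1/3$. For this parameter the flats of type $A_3$ have $\kappa_L<1$, so slices of dimension at least $3$ appear. Whether the completed universal covers of such slices are $\CAT(0)$ is an instance of the conjectures of \cite{allcock} and \cite{pp}. We have found no other ball quotient for these groups to which Section \ref{sec:balls} applies. Besides these conjectures, a proof of Theorem \ref{main} along our lines would require extending Proposition \ref{prop:regular} to $\Ee$.
\end{rem}

\end{document}
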